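\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\title{Elementary computation of the generating series for connection coefficients of the long cycle by merging shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Morales and Vassilieva for the generating series of the factorizations of a long cycle into three permutations of given cycle types. Up to a constant, each coefficient of this series is the probability that a product of random shuffles is a long cycle. We describe a rule that merges two shuffles into one without changing this probability. Applied first inside each factor and then between the factors, the rule leaves a single shuffle, for which the answer is immediate. The proof is self-contained and uses no characters, maps, trees, determinants or Lagrange inversion. It is the same for any number of factors.
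\end{abstract}

\section{Introduction}

\subsection{Generating series for connection coefficients}

Let $\Sym_n$ be the group of permutations of $[n]=\{1,\ldots,n\}$, composed from right to left. A \emph{long cycle} is a permutation with only one cycle, such as $\gamma_n=(1,2,\ldots,n)$. For partitions $\la^{(1)},\ldots,\la^{(r)}\vdash n$, the \emph{connection coefficient} $k^n_{\la^{(1)},\ldots,\la^{(r)}}$ counts the ways of writing $\gamma_n=\al_1\cdots\al_r$ with $\al_i$ of cycle type $\la^{(i)}$. We write $\ell(\la)$ for the number of parts of $\la$, and $p_\la$ and $m_\la$ for the power sum and monomial symmetric functions.

We prove the following two results of Morales and Vassilieva.

\begin{thm}[\cite{MV}]\label{thm:main}
For every $n\geq 1$,
\[
\sum_{\la,\mu,\nu\vdash n}k^n_{\la,\mu,\nu}\,p_\la({\bf x})p_\mu({\bf y})p_\nu({\bf z})
=\sum_{\la,\mu,\nu\vdash n}\frac{n!^2\,M^{(n-1)}_{\ell(\la),\ell(\mu),\ell(\nu)}}{\binom{n-1}{\ell(\la)-1}\binom{n-1}{\ell(\mu)-1}\binom{n-1}{\ell(\nu)-1}}\,m_\la({\bf x})m_\mu({\bf y})m_\nu({\bf z}),
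\]
where
\[
M^{(n-1)}_{\ell_1,\ell_2,\ell_3}=\binom{n-1}{\ell_3-1}\sum_{g\geq0}\binom{n-\ell_2}{\ell_1-1-g}\binom{n-\ell_3}{g}\binom{n-1-g}{n-\ell_2}.
\]
\end{thm}

\begin{cor}[\cite{MV09}]\label{cor:two}
For every $n\geq1$,
\[
\sum_{\la,\mu\vdash n}k^n_{\la,\mu}\,p_\la({\bf x})p_\mu({\bf y})
=\sum_{\substack{\la,\mu\vdash n\\ \ell(\la)+\ell(\mu)\leq n+1}}\frac{n\,(n-\ell(\la))!\,(n-\ell(\mu))!}{(n+1-\ell(\la)-\ell(\mu))!}\,m_\la({\bf x})m_\mu({\bf y}).
\]
\end{cor}

\subsection{Background}

Two kinds of proof are known. The algebraic one goes back to Jackson \cite{J}; Vassilieva writes it out for two factors in \cite[Sec.~2]{V11}. The computation is brief, but it rests on the character theory of $\Sym_n$. It needs Frobenius' formula for connection coefficients, the Murnaghan--Nakayama rule, and the expansions of hook Schur functions in power sums and in monomials. It ends with an alternating sum that must still be evaluated.

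The combinatorial proofs group the cycles of each factor into blocks, as Lass \cite{L} did for the Harer--Zagier formula, and encode the result by decorated trees. The proof in \cite{MV} refines bijections from \cite{SV,V12} and counts the trees by Lagrange inversion in six variables; see \cite{V13} for more factors. Bernardi and Morales \cite{BM13} showed bijectively, for any number of factors, that the coefficients depend only on the lengths of the partitions. They reduced the evaluation to a problem on random trees, which they solved in \cite{BM16} with a matrix-tree theorem and sign-reversing involutions.

The present proof also starts from blocks, and it takes two ideas from \cite{BM13}. One is to read $M$ as a number of tuples of subsets. The other is to reduce to partitions with a single part larger than $1$. This reduction succeeds in the planar case \cite{BM14}, but in general it led the authors of \cite{BM13} to another problem that they could not easily solve for three or more factors. Our contribution is Lemma~\ref{lem:merge}, which we have not found in the literature. This one lemma both performs the reduction and solves the reduced problem. The argument is by averaging and does not produce a bijection. It involves no alternating sums, and the works above are cited only for credit.

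\subsection{Outline of paper}

Section~\ref{sec:ref} restates Theorem~\ref{thm:main} in terms of shuffles. Section~\ref{sec:merge} describes the merging rule and proves the restated theorem, using a formula for two shuffles that is established in Section~\ref{sec:two}. Section~\ref{sec:cor} treats Corollary~\ref{cor:two} and the case of $r$ factors.

\section{Probabilistic reformulation}\label{sec:ref}

\subsection{Shuffles and partitioned permutations}

For a random permutation $\al$, let $L(\al)$ be the probability that $\al$ is a long cycle.

\begin{defn}[Shuffles]
For a nonempty set $A\subseteq[n]$, the \emph{shuffle} $s_A$ is a uniformly random permutation of $A$, extended by the identity outside $A$. If the sets in a product of shuffles are random, they are drawn first, and the shuffles are then drawn independently. For $\la\vdash n$ with $\ell$ parts, let
\[
\sigma_\la=s_{A_1}\cdots s_{A_\ell},
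\]
where $(A_1,\ldots,A_\ell)$ is a uniformly random ordered set partition of $[n]$ with $|A_i|=\la_i$.
\end{defn}

\begin{prop}\label{prop:link}
The coefficient of $\prod_{i=1}^r m_{\la^{(i)}}({\bf x}^{(i)})$ in the series
\[
F_r=\sum_{\mu^{(1)},\ldots,\mu^{(r)}\vdash n}k^n_{\mu^{(1)},\ldots,\mu^{(r)}}\prod_{i=1}^r p_{\mu^{(i)}}({\bf x}^{(i)})
\]
is $n!^{r-1}\,n\,L(\sigma_{\la^{(1)}}\cdots\sigma_{\la^{(r)}})$, where the $r$ factors are independent.
\end{prop}

\begin{proof}
The tuple $(A_1,\ldots,A_\ell,\sigma_\la)$ takes $\binom{n}{\la_1,\ldots,\la_\ell}\prod_i\la_i!=n!$ equally likely values. Let $\al$ have cycle type $\mu$. The coefficient of $m_\la$ in $p_\mu$ is that of $x_1^{\la_1}\cdots x_\ell^{\la_\ell}$, so it counts the ways of distributing the cycles of $\al$ among blocks $A_1,\ldots,A_\ell$ with $|A_i|=\la_i$. It therefore equals $n!\,\PP(\sigma_\la=\al)$. Summing over the factorizations of $\gamma_n$, the coefficient we want is $n!^r\,\PP(\sigma_{\la^{(1)}}\cdots\sigma_{\la^{(r)}}=\gamma_n)$. The law of this product is invariant under conjugation, so the $(n-1)!$ long cycles are equally likely.
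\end{proof}

\subsection{Products with one or two shuffles}

For $\rho\in\Sym_n$ and a nonempty set $U\subseteq[n]$, let $\rho_U$ be the permutation of $U$ obtained by erasing all other points from the cycles of $\rho$. The next lemma is standard.

\begin{lem}\label{lem:erase}
Let $\sigma\in\Sym_n$ fix every point outside $U$. Then $\rho\sigma$ is a long cycle if and only if $U$ meets every cycle of $\rho$ and $\rho_U\sigma$ is a single cycle on $U$. In particular,
\begin{equation}\label{eq:one}
L(\rho s_U)=\begin{cases}1/|U|&\text{if $U$ meets every cycle of $\rho$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The permutations $\rho\sigma$ and $\rho$ agree outside $U$. Hence they have the same cycles disjoint from $U$, and $(\rho\sigma)_U=\rho_U\sigma$ on $U$. For \eqref{eq:one}, note that $\rho_Us_U$ is a uniformly random permutation of $U$.
\end{proof}

\begin{prop}\label{prop:two}
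Let $\rho\in\Sym_n$, and let $A,B$ be nonempty sets with $A\cup B=[n]$. Then
\[
L(\rho s_As_B)=\frac{|\rho(A)\cap B|}{|A|\,|B|}.
\]
In other words, $L(\rho s_As_B)=\PP(\rho(v)=w)$ for independent uniform points $v\in A$ and $w\in B$.
\end{prop}

The proof uses only \eqref{eq:one} and is given in Section~\ref{sec:two}.

\subsection{Reformulation of the main theorem}

\begin{thm}\label{thm:prob}
Let $\la^{(1)},\ldots,\la^{(r)}\vdash n$, and let $T_1,\ldots,T_r$ be independent uniformly random subsets of $[n-1]$ of sizes $|T_i|=n-\ell(\la^{(i)})$. Then, with independent factors,
\[
L(\sigma_{\la^{(1)}}\cdots\sigma_{\la^{(r)}})=\frac1n\,\PP\big(T_1\cup\cdots\cup T_r=[n-1]\big).
\]
\end{thm}

\begin{prop}\label{prop:equiv}
Theorem~\ref{thm:main} is equivalent to the case $r=3$ of Theorem~\ref{thm:prob}.
\end{prop}

\begin{proof}
Put $\ell_i=\ell(\la^{(i)})$. There are $\binom{n-1}{\ell_i-1}$ possible sets $T_i$. By Proposition~\ref{prop:link}, it suffices to check that $M^{(n-1)}_{\ell_1,\ell_2,\ell_3}$ counts the triples that cover $[n-1]$. Let $G$ be the complement of $T_1\cup T_2$ in $[n-1]$, and let $g=|G|$. The triple covers $[n-1]$ exactly when $G\subseteq T_3$. Choose in turn:
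\begin{itemize}
\item the set $T_3$, in $\binom{n-1}{\ell_3-1}$ ways;
\item the set $G\subseteq T_3$, in $\binom{n-\ell_3}{g}$ ways;
\item the set $T_2\subseteq[n-1]\setminus G$, in $\binom{n-1-g}{n-\ell_2}$ ways;
\item the $\ell_1-1-g$ points of $T_2$ that are not in $T_1$, in $\binom{n-\ell_2}{\ell_1-1-g}$ ways.
\end{itemize}
These choices determine $T_1$, and summing over $g$ gives $M^{(n-1)}_{\ell_1,\ell_2,\ell_3}$.
\end{proof}

\begin{exm}
Let $n=3$ and $\la=\mu=\nu=(2,1)$. Three random points of $[2]$ cover it with probability $3/4$, so the coefficient of $m_\la m_\mu m_\nu$ should be $3!^2\cdot 3/4=27$. Indeed, only the $9$ factorizations of $\gamma_3$ into two transpositions and one identity contribute, each with weight $3$.
\end{exm}

\section{Description of the merging rule}\label{sec:merge}

\subsection{Additional definitions}

\begin{defn}[Equivalence]
Two random permutations $\al$ and $\beta$ are \emph{equivalent}, written $\al\sim\beta$, if $L(\rho\al)=L(\rho\beta)$ for every fixed $\rho\in\Sym_n$.
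\end{defn}

An equivalence may be proved by conditioning and then averaging. Also, in a product of independent random permutations, any factor may be replaced by an equivalent one. The reason is that, for fixed $\eta$ and $\eta'$, the permutation $\rho\eta\al\eta'$ is conjugate to $(\eta'\rho\eta)\al$.

A random subset of a set $X$, or a random tuple of subsets or points of $X$, is \emph{symmetric on $X$} if its law is invariant under all permutations of $X$. A symmetric subset is uniform once its size is given.

\begin{defn}[Merge]
Given nonempty sets $A,B\subseteq[n]$, choose independent uniform points $v\in A$ and $w\in B$. Let $B'$ be the image of $B$ under the transposition of $v$ and $w$ (the identity if $v=w$). The \emph{merge} of $A$ and $B$ is the random set $C=A\cup B'$. Explicitly,
\[
C=\begin{cases}(A\cup B)\setminus\{w\}&\text{if $v\notin B$ and $w\notin A$,}\\ A\cup B&\text{otherwise.}\end{cases}
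\]
\end{defn}

If the pair $(A,B)$ is symmetric on $X$, then so is $C$.

\subsection{Merging two shuffles}

\begin{lem}\label{lem:merge}
Let $(A,B)$ be a random pair of nonempty subsets of $X\subseteq[n]$ that is symmetric on $X$, and let $C$ be its merge. Then $s_As_B\sim s_C$.
\end{lem}

\begin{proof}
Fix $\rho$, and condition on $U=A\cup B$, $a=|A|$ and $b=|B|$. The pair $(A,B)$ is then symmetric on $U$. Put $u=|U|$ and $j=|A\cap B|=a+b-u$.

Both $s_As_B$ and $s_C$ fix all points outside $U$, so Lemma~\ref{lem:erase} applies. If $U$ misses a cycle of $\rho$, then $L(\rho s_As_B)=L(\rho s_C)=0$. Otherwise we may replace $[n]$ by $U$ and $\rho$ by $\rho_U$. Proposition~\ref{prop:two} then gives
\[
L(\rho s_As_B)=\PP(\rho(v)=w).
\]
We compare the right-hand side with $L(\rho s_C)$ in each of the two cases that define $C$. Conditionally on either case, the pair $(v,w)$ is symmetric on $U$.
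\begin{itemize}
\item[(i)] \emph{Case $C=U\setminus\{w\}$.} Here $v\neq w$, so given $w$ the point $v$ is uniform in $U\setminus\{w\}$. Thus $\rho(v)=w$ has probability $0$ if $\rho$ fixes $w$, and $1/(u-1)$ otherwise. By \eqref{eq:one}, this is $L(\rho s_{U\setminus\{w\}})$.

\item[(ii)] \emph{Case $C=U$.} Of the $ab$ choices of $(v,w)$, exactly $ab-(a-j)(b-j)=ju$ fall in this case, and $j$ of those have $v=w$. So $v=w$ has conditional probability $1/u$, and by symmetry $(v,w)$ is uniform in $U\times U$. Thus $\rho(v)=w$ has probability $1/u$, which is $L(\rho s_U)$.
\end{itemize}
Averaging over the cases gives $\PP(\rho(v)=w)=L(\rho s_C)$.
\end{proof}

\subsection{Merging all the shuffles}

Let $\xi_c$ be the shuffle of a uniformly random $c$-subset of $[n]$. If $c$ is random, it is drawn first. We apply Lemma~\ref{lem:merge} once to disjoint sets and once to independent sets.

\begin{lem}\label{lem:blocks}
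For every $\la\vdash n$ we have $\sigma_\la\sim\xi_{n+1-\ell(\la)}$.
\end{lem}

\begin{proof}
Let $(A_1,\ldots,A_\ell)$ be a uniformly random tuple of disjoint subsets of $[n]$ with prescribed positive sizes, where $\ell\geq2$. Given $A_3,\ldots,A_\ell$, the pair $(A_1,A_2)$ is symmetric on the complement of their union. By Lemma~\ref{lem:merge},
\[
s_{A_1}s_{A_2}s_{A_3}\cdots s_{A_\ell}\sim s_C\,s_{A_3}\cdots s_{A_\ell},
\]
where $C$ is the merge of $A_1$ and $A_2$. These two sets are disjoint, so $|C|=|A_1|+|A_2|-1$. By symmetry, $(C,A_3,\ldots,A_\ell)$ is again a uniformly random tuple of disjoint sets with prescribed sizes. Starting from $\sigma_\la$, each step loses one set and one point. After $\ell(\la)-1$ steps, a single set of size $n+1-\ell(\la)$ remains.
\end{proof}

\begin{lem}\label{lem:factors}
Let $T$ and $T'$ be independent symmetric random subsets of $[n-1]$. Then, with independent factors,
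\[
\xi_{1+|T|}\,\xi_{1+|T'|}\sim\xi_{1+|T\cup T'|}.
\]
\end{lem}

\begin{proof}
Condition on $|T|$ and $|T'|$. The left-hand side is $s_As_B$, where $A$ and $B$ are independent uniform subsets of $[n]$ of sizes $1+|T|$ and $1+|T'|$. By Lemma~\ref{lem:merge} it is equivalent to $s_C$, where $C=A\cup B'$. Both $A$ and $B'$ contain $v$. Given $v$ and $w$, the sets $A\setminus\{v\}$ and $B'\setminus\{v\}$ are independent uniform subsets of $[n]\setminus\{v\}$ of sizes $|T|$ and $|T'|$. Hence $|C|$ has the law of $1+|T\cup T'|$. Since $C$ is symmetric on $[n]$, it is uniform given its size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
A union of independent symmetric sets is symmetric. So Lemma~\ref{lem:blocks}, followed by $r-1$ applications of Lemma~\ref{lem:factors}, gives
\[
\sigma_{\la^{(1)}}\cdots\sigma_{\la^{(r)}}\;\sim\;\xi_{1+|T_1|}\cdots\xi_{1+|T_r|}\;\sim\;\xi_{1+|T_1\cup\cdots\cup T_r|}.
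\]
Take $\rho$ to be the identity. By \eqref{eq:one}, $L(\xi_c)$ equals $1/n$ if $c=n$ and $0$ otherwise.
\end{proof}

\begin{rem}
For $\rho=\gamma_n$, Lemma~\ref{lem:blocks} and \eqref{eq:one} give $L(\gamma_n\sigma_\la)=1/(n+1-\ell(\la))$, a theorem of F\'eray and Vassilieva \cite{FV}. The rule in Lemma~\ref{lem:factors} resembles the one by which top-to-random card shuffles compose \cite{DFP}.
\end{rem}

\section{Proof of Proposition \ref{prop:two}: the product with two shuffles}\label{sec:two}

Let $\tau=\rho s_A$ and $a=|A|$. By \eqref{eq:one}, applied to $\tau$ and $B$,
\[
L(\rho s_As_B)=\frac{1}{|B|}\,\PP(\text{$B$ meets every cycle of $\tau$}).
\]
Put $D=\rho(A)\setminus B$ and $d=|D|$. Since $A\cup B=[n]$, we have $D\subseteq A$. A cycle of $\tau$ that misses $B$ lies in $A$, hence also in $\tau(A)=\rho(A)$, hence in $D$. So $B$ meets every cycle of $\tau$ exactly when no cycle of $\tau$ lies in $D$.

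The restriction of $\tau$ to $A$ is a uniformly random bijection onto $\rho(A)$. Reveal the arrows $z\mapsto\tau(z)$ for $z\in D$ one at a time, in a fixed order. After $i$ arrows have been revealed, the next value $\tau(z)$ is uniform among the $a-i$ unused points of $\rho(A)$. Consider the maximal path of revealed arrows that ends at $z$, which may consist of $z$ alone. Its first point is unused and lies in $D\subseteq\rho(A)$, and it is the only value of $\tau(z)$ that closes a cycle. Therefore no cycle appears with probability
\[
\prod_{i=0}^{d-1}\frac{a-i-1}{a-i}=\frac{a-d}{a}=\frac{|\rho(A)\cap B|}{|A|}.
\]
This proves Proposition~\ref{prop:two}, and with it Theorems~\ref{thm:prob} and~\ref{thm:main}.\qed

\begin{rem}
For disjoint $A$ and $B$, Proposition~\ref{prop:two} amounts to the two-vertex case of the BEST theorem on Eulerian tours \cite[Thm.~5.6.2]{EC2}. Revealing a random permutation one arrow at a time is a classical device.
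\end{rem}

\section{Proof of Corollary \ref{cor:two} and the case of $r$ factors}\label{sec:cor}

Proposition~\ref{prop:link} and Theorem~\ref{thm:prob} hold for every $r$. Together they give the general form of Theorem~\ref{thm:main} stated in \cite{BM13}:
\begin{equation}\label{eq:general}
F_r=n!^{r-1}\sum_{\la^{(1)},\ldots,\la^{(r)}\vdash n}\PP\big(T_1\cup\cdots\cup T_r=[n-1]\big)\prod_{i=1}^r m_{\la^{(i)}}({\bf x}^{(i)}),
\end{equation}
where the $T_i$ are as in Theorem~\ref{thm:prob}.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Take $r=2$ in \eqref{eq:general}. The sets cover $[n-1]$ when the $\ell(\mu)-1$ points outside $T_2$ all lie in $T_1$. So the coefficient of $m_\la({\bf x})m_\mu({\bf y})$ is
\[
n!\,\binom{n-\ell(\la)}{\ell(\mu)-1}\Big/\binom{n-1}{\ell(\mu)-1}.
\]
This vanishes if $\ell(\la)+\ell(\mu)>n+1$, and otherwise it simplifies to the stated value.
\end{proof}

\end{document}
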